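\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\loc}{\dot{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the lower bounds for Navier--Stokes blowup in $\dot H^{3/2}$, $\dot H^{5/2}$, and $\dot B^{5/2}_{2,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a smooth solution of the Navier--Stokes equations on $\R^3$ that first becomes singular at time $T$. We give a short proof of the estimates $\|u(t)\|_{\dot H^{3/2}}\ge c(T-t)^{-1/2}$, $\|u(t)\|_{\dot B^{5/2}_{2,1}}\ge c(T-t)^{-1}$, and $\limsup_{t\uparrow T}(T-t)\|u(t)\|_{\dot H^{5/2}}\ge c$ of McCormick, Olson, Robinson, Rodrigo, Vidal-L\'opez, \& Zhou. The proof rests on one energy estimate for the Fourier multiplier $(|\xi|-\lambda)_+$, whose commutator with the transport term is bounded using only the triangle inequality and Young's convolution inequality. No paraproducts or fractional product estimates are needed.
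\end{abstract}

\section{Introduction}

This paper gives an elementary proof of three lower bounds on solutions of
\begin{equation}\label{NS}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad\nabla\cdot u=0,\qquad x\in\R^3,
\end{equation}
whose maximal existence time $T$ is finite. The model for such bounds is
\begin{equation}\label{rate}
\|u(t)\|_{\dot H^s}\ge c_s(T-t)^{-(2s-1)/4},
\end{equation}
in which the exponent is dictated by scaling. Leray (1934) obtained \eqref{rate} for $s=1$, and Robinson, Sadowski, \& Silva (2012) for $1/2<s<5/2$, $s\ne3/2$. Cortissoz, Montero, \& Pinilla (2014) reached $s=3/2$ and $s=5/2$ at the cost of logarithmic factors.

McCormick, Olson, Robinson, Rodrigo, Vidal-L\'opez, \& Zhou (2016) then established the two `strong' estimates
\begin{equation}\label{strong}
\|u(t)\|_{\dot H^{3/2}}\ge\frac{c}{(T-t)^{1/2}}\qquad\text{and}\qquad\|u(t)\|_{\dot B^{5/2}_{2,1}}\ge\frac{c}{T-t},
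\end{equation}
and the `weak' estimate
\begin{equation}\label{weak}
\limsup_{t\uparrow T}\,(T-t)\|u(t)\|_{\dot H^{5/2}}\ge c,
\end{equation}
all with absolute constants. They analyse the nonlinear term twice: once to prove a Sobolev commutator estimate by dyadic decomposition, and once in Besov spaces, using Bony's decomposition and the paraproduct, remainder, and commutator theorems in Bahouri, Chemin, \& Danchin (2011).

The $\dot H^{3/2}$ bound was found independently by Cheskidov \& Zaya (2016), also by a dyadic argument, and by Montero (see Cortissoz \& Montero, 2018), who combined a trilinear estimate of Robinson et al.\ (2012) with Carlson's inequality and interpolation. Benameur \& Orf (2018, Section 6) gave another short proof, using the commutator with $(-\Delta)^{3/4}$ and Sobolev product laws. These arguments do not give the Besov bound. Davies \& Koch (2022) extended \eqref{strong} to other Besov spaces by Littlewood--Paley methods.

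Here we prove \eqref{strong} and \eqref{weak}, and a single argument gives both strong estimates. Let $\Lambda_\lambda$ be the Fourier multiplier with symbol $(|\xi|-\lambda)_+=\max(|\xi|-\lambda,0)$. This symbol is $1$-Lipschitz and vanishes on a ball, and these two facts give, in a few lines,
\[
\|\Lambda_\lambda[(u\cdot\nabla)u]-(u\cdot\nabla)\Lambda_\lambda u\|_{L^2}\le\big\||\xi|\hat u\big\|_{L^1}\|\Lambda_{\lambda/4}u\|_{L^2}.
\]
Integrating the resulting energy estimate in $\lambda$ shows that
\begin{equation}\label{main}
\int_0^\infty\min(T-t,\lambda^{-2})\,\|\Lambda_\lambda u(t)\|_{L^2}\,\lambda^{1/2}\,\rd\lambda\ge\frac1{400}.
\end{equation}
Both bounds in \eqref{strong} can be read off from \eqref{main}, as can \eqref{rate} for $1\le s<5/2$; the value $s=3/2$ needs no special treatment. The weak estimate then follows from the usual enstrophy identity. The blowup estimates are derived in Sections \ref{sec:H} and \ref{sec:B}, and the commutator bound is proved in Section \ref{sec:N}.

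Several ingredients are borrowed. Bounding a commutator pointwise in Fourier space in terms of $\||\xi|\hat u\|_{L^1}$ is the method of Robinson et al.\ (2012), who apply it to the symbol $|\xi|^s$. The use of a scale-invariant quantity that, once small, controls $\int\||\xi|\hat u\|_{L^1}\,\rd t$ is modelled on Lei \& Lin (2011). Energy estimates for high-frequency tails, superposed over a sharp cutoff, appear in a preprint of Ri (2026), none of whose results is used here. The simplification comes from the choice of the symbol $(|\xi|-\lambda)_+$ and of the weight in \eqref{main}.

\section{Preliminaries}

We begin with a lemma on differential inequalities, and then compare $\|\Lambda_\lambda u\|_{L^2}$ with Sobolev and Besov norms.

\subsection{Lower bounds from a family of differential inequalities}

\begin{lemma}\label{ODE}
Let $E(\lambda,t)$ and $A(t)$ be continuous and non-negative for $\lambda>0$ and $0<t<T<\infty$. Assume that on compact subintervals of $(0,T)$ the function $E(\lambda,\cdot)$ is bounded and Lipschitz, uniformly in $\lambda$. Suppose that for each $\lambda$ and almost every $t$
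\begin{equation}\label{family}
\partial_tE(\lambda,t)+\lambda^2E(\lambda,t)\le A(t)E(\lambda/4,t),
\end{equation}
and that for some $\kappa>0$ and every $t$
\begin{equation}\label{Ahyp}
\kappa A(t)\le\int_0^\infty E(\lambda,t)\lambda^{1/2}\,\rd\lambda\qquad\text{and}\qquad\int_t^TA(r)\,\rd r=\infty.
\end{equation}
Then for every $t\in(0,T)$
\[
X(t):=\int_0^\infty\min(T-t,\lambda^{-2})E(\lambda,t)\lambda^{1/2}\,\rd\lambda\ge\frac\kappa8.
\]
\end{lemma}

\begin{proof}
Put $w(\lambda,t)=\min(T-t,\lambda^{-2})$. For $t\neq T-\lambda^{-2}$ either $\partial_tw=-1$, or $\partial_tw=0$ and $\lambda^2w=1$; in both cases $\partial_tw-\lambda^2w\le-1$. Since also $w(\lambda,t)\le w(\lambda/4,t)$, inequality \eqref{family} gives
\[
\partial_t(wE)(\lambda,t)\le-E(\lambda,t)+A(t)\,(wE)(\lambda/4,t).
\]
On compact time intervals $|\partial_t(wE)|\le C\min(1,\lambda^{-2})$. So $X$ is locally Lipschitz, and by Fubini's theorem we may integrate against $\lambda^{1/2}\,\rd\lambda$. Rescaling $\lambda$ in the last term produces a factor $4^{3/2}=8$, and therefore
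\[
\dot X\le-\kappa A+8AX\qquad\text{almost everywhere.}
\]
Using the integrating factor $\exp(-8\int A)$ we find that for $t<t'<T$
\[
\kappa-8X(t)\le\big(\kappa-8X(t')\big)\exp\Big(-8\int_t^{t'}A\Big)\le\kappa\exp\Big(-8\int_t^{t'}A\Big).
\]
The right-hand side tends to zero as $t'\uparrow T$.
\end{proof}

\subsection{Sobolev norms and smooth solutions}

We take $\hat u(\xi)=(2\pi)^{-3/2}\int\mathrm{e}^{-\mathrm{i}x\cdot\xi}u(x)\,\rd x$; other normalisations affect only the constants. We write
\[
\|u\|_{\dot H^s}=\big\||\xi|^s\hat u\big\|_{L^2},\qquad\|u\|_{F^1}=\big\||\xi|\hat u\big\|_{L^1},\qquad\widehat{\Lambda_\lambda u}=(|\xi|-\lambda)_+\hat u\quad(\lambda\ge0).
\]
In particular $\|\Lambda_0u\|_{L^2}=\|u\|_{\dot H^1}$. Comparing symbols gives
\begin{align}
\|\Lambda_\lambda u\|_{L^2}&\le\lambda^{1-s}\|u\|_{\dot H^s}&&(s\ge1,\ \lambda>0),\label{upper}\\
\big\||\xi|\hat u\big\|_{L^2(|\xi|>2\lambda)}&\le2\|\Lambda_\lambda u\|_{L^2}&&(\lambda\ge0).\label{tail}
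\end{align}

We quote two classical results. The first, needed only for \eqref{weak}, is the Sobolev inequality $\|f\|_{L^3(\R^3)}\le c_S\|f\|_{\dot H^{1/2}}$.

The second is the local theory of \eqref{NS} (Leray, 1934; see Robinson, Rodrigo, \& Sadowski, 2016). Each divergence-free $u_0\in H^1(\R^3)$ gives rise to a unique maximal strong solution $u\in C([0,T);H^1)$. This solution lies in $C^1((0,T);H^m)$ for every $m$, and
\begin{equation}\label{cont}
\text{if }T<\infty\text{ then }\|u(t)\|_{\dot H^1}\to\infty\text{ as }t\uparrow T.
\end{equation}
By a \emph{smooth solution with maximal existence time $T$} we mean, as usual, such a solution.

\subsection{Besov norms}

Fix a smooth radial function $\varphi\ge0$, supported in $\{3/4\le|\xi|\le8/3\}$, with $\sum_{j\in\Z}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. If $\loc_j$ denotes the multiplier with symbol $\varphi(2^{-j}\xi)$, then
\[
\|u\|_{\dot B^{5/2}_{2,1}}=\sum_{j\in\Z}2^{5j/2}\|\loc_ju\|_{L^2}.
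\]
We need nothing about this space beyond its definition.

\begin{lemma}\label{compare}
For every $u\in H^1(\R^3)$,
\[
\frac1{50}\|u\|_{F^1}\le\int_0^\infty\|\Lambda_\lambda u\|_{L^2}\,\lambda^{1/2}\,\rd\lambda\le\frac{64}3\|u\|_{\dot B^{5/2}_{2,1}}.
\]
\end{lemma}

\begin{proof}
The shell $\{2\lambda<|\xi|<4\lambda\}$ has volume less than $256\lambda^3$, so by the Cauchy--Schwarz inequality and \eqref{tail}
\[
\int_{2\lambda<|\xi|<4\lambda}|\xi||\hat u(\xi)|\,\rd\xi\le32\lambda^{3/2}\|\Lambda_\lambda u\|_{L^2}.
\]
Integration against $\rd\lambda/\lambda$ turns the left-hand side into $(\log2)\|u\|_{F^1}$. As $32/\log2<50$, this proves the first inequality.

For the second, $\loc_ju$ has frequencies of size at most $2^{j+2}$. Hence $\|\Lambda_\lambda\loc_ju\|_{L^2}$ is at most $2^{j+2}\|\loc_ju\|_{L^2}$, and is zero for $\lambda\ge2^{j+2}$. Thus
\[
\int_0^\infty\|\Lambda_\lambda\loc_ju\|_{L^2}\,\lambda^{1/2}\,\rd\lambda\le\frac23\,2^{5(j+2)/2}\|\loc_ju\|_{L^2},
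\]
and we sum over $j$ using the triangle inequality.
\end{proof}

\section{Blowup estimates in $\dot H^{3/2}$ and $\dot H^{5/2}$}\label{sec:H}

We first prove \eqref{main}. The commutator bound that we use is Proposition \ref{comm}, whose proof is given in Section \ref{sec:N}.

\begin{proposition}\label{key}
If $u$ is a smooth solution with maximal existence time $T<\infty$, then \eqref{main} holds for every $t\in[0,T)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{ODE} to $E(\lambda,t)=\|\Lambda_\lambda u(t)\|_{L^2}$ and $A(t)=\|u(t)\|_{F^1}$. These have the required regularity because $u\in C^1((0,T);H^3)$, $\|\Lambda_\lambda f\|_{L^2}\le\|f\|_{\dot H^1}$, and $\|f\|_{F^1}\le C\|f\|_{H^3}$.

For $\lambda\ge0$ the field $v=\Lambda_\lambda u$ is real and divergence free, and $((u\cdot\nabla)v,v)=0$. Applying $\Lambda_\lambda$ to \eqref{NS} and pairing with $v$ therefore gives
\begin{align*}
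\frac12\frac{\rd}{\rd t}\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2&=-\big(\Lambda_\lambda[(u\cdot\nabla)u]-(u\cdot\nabla)\Lambda_\lambda u,\,v\big)\\
&\le A(t)E(\lambda/4,t)\|v\|_{L^2},
\end{align*}
by Proposition \ref{comm}. Since $\hat v$ vanishes for $|\xi|<\lambda$ we have $\|\nabla v\|_{L^2}\ge\lambda\|v\|_{L^2}$, and division by $\|v\|_{L^2}$ yields \eqref{family} wherever $E>0$. At a zero of $E$ the derivative $\partial_tE$ vanishes if it exists, so \eqref{family} holds for almost every $t$.

For $\lambda=0$ inequality \eqref{family} reads $\frac{\rd}{\rd t}\|u\|_{\dot H^1}\le A\|u\|_{\dot H^1}$, so \eqref{cont} forces $\int_t^TA=\infty$. The other condition in \eqref{Ahyp} holds with $\kappa=1/50$ by Lemma \ref{compare}. Lemma \ref{ODE} now gives \eqref{main} for $t>0$. The case $t=0$ follows by dominated convergence, since $u\in C([0,T);H^1)$.
\end{proof}

\begin{theorem}\label{H32}
If $u$ is a smooth solution with maximal existence time $T<\infty$, then
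\[
\|u(t)\|_{\dot H^{3/2}}\ge\frac1{800}(T-t)^{-1/2},\qquad0\le t<T.
\]
More generally, \eqref{rate} holds for all $1\le s<5/2$, with $c_s$ depending only on $s$.
\end{theorem}

\begin{proof}
Inserting \eqref{upper} into \eqref{main},
\[
\frac1{400}\le\|u(t)\|_{\dot H^s}\int_0^\infty\min(T-t,\lambda^{-2})\lambda^{3/2-s}\,\rd\lambda=\frac{8(T-t)^{(2s-1)/4}}{(5-2s)(2s-1)}\|u(t)\|_{\dot H^s}.\qedhere
\]
\end{proof}

For the weak estimate we follow McCormick et al.\ in playing Gronwall's inequality against a strong estimate in a lower norm. They use $\dot H^{3/2}$, but $\dot H^1$ is enough.

\begin{theorem}\label{H52}
If $u$ is a smooth solution with maximal existence time $T<\infty$, then
\[
\limsup_{t\uparrow T}\,(T-t)\|u(t)\|_{\dot H^{5/2}}\ge\frac1{4c_S^3}.
\]
\end{theorem}

\begin{proof}
Pair \eqref{NS} with $-\Delta u$, integrate by parts, and discard the dissipation. The Sobolev inequality, followed by H\"older's inequality in $\xi$, gives
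\[
\frac12\frac{\rd}{\rd t}\|u\|_{\dot H^1}^2\le-\sum_{i,j,k}\int\partial_ku_i\,\partial_iu_j\,\partial_ku_j\,\rd x\le c_S^3\|u\|_{\dot H^{3/2}}^3\le c_S^3\|u\|_{\dot H^1}^2\|u\|_{\dot H^{5/2}}.
\]
If $\|u(t)\|_{\dot H^{5/2}}\le\varepsilon/(T-t)$ for all $t$ near $T$, it follows that $\|u(t)\|_{\dot H^1}\le C(T-t)^{-c_S^3\varepsilon}$ for such $t$. But $\|u(t)\|_{\dot H^1}\ge c_1(T-t)^{-1/4}$ by Theorem \ref{H32}, so $c_S^3\varepsilon\ge1/4$.
\end{proof}

\section{Blowup estimate in $\dot B^{5/2}_{2,1}$}\label{sec:B}

The Besov bound requires no further use of the equation.

\begin{theorem}\label{B52}
If $u$ is a smooth solution with maximal existence time $T<\infty$, then
\[
\|u(t)\|_{\dot B^{5/2}_{2,1}}\ge\frac{10^{-4}}{T-t},\qquad0\le t<T.
\]
\end{theorem}

\begin{proof}
Bound the minimum in \eqref{main} by $T-t$ and use Lemma \ref{compare}:
\[
\frac1{400}\le(T-t)\int_0^\infty\|\Lambda_\lambda u(t)\|_{L^2}\,\lambda^{1/2}\,\rd\lambda\le\frac{64}3(T-t)\|u(t)\|_{\dot B^{5/2}_{2,1}}.\qedhere
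\]
\end{proof}

\section{A bound for the nonlinear term}\label{sec:N}

It remains to prove the estimate used in Proposition \ref{key}.

\begin{proposition}\label{comm}
For every vector field $u\in H^3(\R^3)$ and every $\lambda\ge0$,
\[
\|\Lambda_\lambda[(u\cdot\nabla)u]-(u\cdot\nabla)\Lambda_\lambda u\|_{L^2}\le\|u\|_{F^1}\|\Lambda_{\lambda/4}u\|_{L^2}.
\]
\end{proposition}

\begin{proof}
Call the commutator $f$, and let $m(\xi)=(|\xi|-\lambda)_+$. Then
\[
\hat f(\xi)=\mathrm{i}(2\pi)^{-3/2}\int_{\R^3}\big(m(\xi)-m(\eta)\big)\,\big(\hat u(\xi-\eta)\cdot\eta\big)\,\hat u(\eta)\,\rd\eta.
\]
By the triangle inequality $|m(\xi)-m(\eta)|\le|\xi-\eta|$, and $m(\xi)=m(\eta)=0$ when both $|\eta|\le\lambda/2$ and $|\xi-\eta|\le\lambda/2$. So if $\chi$ is the indicator function of $\{|\xi|>\lambda/2\}$ then
\[
|m(\xi)-m(\eta)|\le|\xi-\eta|\,\big(\chi(\eta)+\chi(\xi-\eta)\big).
\]
With $g(\xi)=|\xi||\hat u(\xi)|$ this gives $|\hat f|\le2(2\pi)^{-3/2}\,g*(\chi g)$. Young's convolution inequality and \eqref{tail} now yield
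\[
\|f\|_{L^2}\le2(2\pi)^{-3/2}\|g\|_{L^1}\|\chi g\|_{L^2}\le4(2\pi)^{-3/2}\|u\|_{F^1}\|\Lambda_{\lambda/4}u\|_{L^2},
\]
and $4(2\pi)^{-3/2}<1$.
\end{proof}

\section{Conclusion}

The strong estimates in $\dot H^{3/2}$ and $\dot B^{5/2}_{2,1}$ are two consequences of the single inequality \eqref{main}, which in fact gives slightly more. If $\|u\|_{\dot B^s_{2,\infty}}=\sup_j2^{js}\|\loc_ju\|_{L^2}$ and $s>1$, then
\[
\|\Lambda_\lambda u\|_{L^2}\le\sum_{2^{j+2}>\lambda}2^{j+2}\|\loc_ju\|_{L^2}\le C_s\lambda^{1-s}\|u\|_{\dot B^s_{2,\infty}}.
\]
Using this in place of \eqref{upper} shows that \eqref{rate} holds in the weaker norm of $\dot B^s_{2,\infty}$ for $1<s<5/2$, and in particular in $\dot B^{3/2}_{2,\infty}$.

The argument does not settle the question, left open by McCormick et al., of a strong estimate in $\dot H^{5/2}$: when $s=5/2$ the integral in the proof of Theorem \ref{H32} diverges logarithmically at $\lambda=0$.

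\section*{References}

\parindent0pt\parskip5pt

H. Bahouri, J.-Y. Chemin, and R. Danchin. {\it Fourier analysis and nonlinear partial differential equations}. Springer (2011).

J. Benameur and H. Orf. On the blow up criterion of 3D-Navier--Stokes equation in $\dot H^{5/2}$. arXiv:1804.07363 (2018).

A. Cheskidov and K. Zaya. Lower bounds of potential blow-up solutions of the three-dimensional Navier--Stokes equations in $\dot H^{3/2}$. {\it J. Math. Phys.} {\bf 57} (2016) 023101.

J.C. Cortissoz and J.A. Montero. Lower bounds for possible singular solutions for the Navier--Stokes and Euler equations revisited. {\it J. Math. Fluid Mech.} {\bf 20} (2018); arXiv:1503.03063.

J.C. Cortissoz, J.A. Montero, and C.E. Pinilla. On lower bounds for possible blow-up solutions to the periodic Navier--Stokes equation. {\it J. Math. Phys.} {\bf 55} (2014) 033101.

J.P. Davies and G.S. Koch. Navier--Stokes blow-up rates in certain Besov spaces whose regularity exceeds the critical value by $\epsilon\in[1,2]$. arXiv:2203.12993 (2022).

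Z. Lei and F. Lin. Global mild solutions of Navier--Stokes equations. {\it Comm. Pure Appl. Math.} {\bf 64} (2011) 1297--1304.

J. Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. {\it Acta Math.} {\bf 63} (1934) 193--248.

D.S. McCormick, E.J. Olson, J.C. Robinson, J.L. Rodrigo, A. Vidal-L\'opez, and Y. Zhou. Lower bounds on blowing-up solutions of the three-dimensional Navier--Stokes equations in $\dot H^{3/2}$, $\dot H^{5/2}$, and $\dot B^{5/2}_{2,1}$. {\it SIAM J. Math. Anal.} {\bf 48} (2016) 2119--2132; arXiv:1503.04323.

M.-H. Ri. Global regularity for the Navier--Stokes equations with application to global solvability for the Euler equations. Preprint, arXiv:2601.15685 (2026).

J.C. Robinson, J.L. Rodrigo, and W. Sadowski. {\it The three-dimensional Navier--Stokes equations: classical theory}. Cambridge University Press (2016).

J.C. Robinson, W. Sadowski, and R.P. Silva. Lower bounds on blow up solutions of the three-dimensional Navier--Stokes equations in homogeneous Sobolev spaces. {\it J. Math. Phys.} {\bf 53} (2012) 115618.

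\end{document}
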